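\documentclass{article}
\usepackage{amsmath,amsthm,enumerate,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{De}{Definition}
\newtheorem{Co}{Corollary}
\newtheorem{Rm}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tB}{\tau_{\mathcal{B}}}
\newcommand{\tP}{\tau_{\mathcal{P}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stability of Gibbs semigroups and the pseudospectrum counted with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $C_0$-semigroup $\e^{-Tt}$ on a Hilbert space is a Gibbs semigroup if it is of trace class for all $t>0$. We give necessary and sufficient conditions on the resolvent of $T$ for each of the following to generate a Gibbs semigroup: $T$ itself, all bounded perturbations of $T$, and all perturbations of $T$ in the Hille-Phillips class~$\mathcal{P}$. No sectoriality is assumed. The conditions involve only the area of the pseudospectrum of $T$, counted with multiplicity, in left half-planes. The last one is also equivalent to an inequality of Ginibre-Gruber type. The proofs rest on a version of the Gearhart-Pr\"uss theorem for all the singular values of the semigroup.

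We then make the three conditions explicit for a class of Schr\"odinger operators with imaginary potential. They turn out to be different, and adding the potential $\cos x$ can destroy the Gibbs property. Finally, we show that the exponent $\frac12$ in Boulton's eigenvalue bound for the perturbed non-selfadjoint harmonic oscillator is optimal, even for potentials vanishing at infinity.
\end{abstract}

\newpage

\section{Introduction}
The Schr\"odinger operator
\[
   T_\gamma=-\partial_x^2+\ci x\log^{\gamma}(\e+x^2) \qquad\qquad (\gamma>0)
\]
is m-accretive on $L^2(\mathbb{R})$ and has compact resolvent. For $\frac12<\gamma<1$, we show in Section~\ref{sec:schr} that $\e^{-T_\gamma t}$ is of trace class for all $t>0$, so it is a Gibbs semigroup. Yet $\e^{-(T_\gamma+\eps\cos x)t}$ is not of trace class for any $t>0$, however small $\eps>0$ is. Thus the Gibbs property, unlike compactness, can be lost under a bounded perturbation. In this paper we determine which generators on a Hilbert space have this property, and which of them retain it when perturbed.

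The perturbation problem goes back to Uhlenbrock \cite{U}, who treated bounded perturbations of selfadjoint generators. Angelescu, Nenciu and Bundaru \cite{ANB} covered the whole class~$\mathcal{P}$ of Hille and Phillips, defined by $\int_0^1\|A\e^{-Tt}\|\dd t<\infty$. For m-sectorial generators whose real part generates a Gibbs semigroup, see \cite{Z,CZ,Zbook}. These results depend on an inequality of Ginibre and Gruber \cite{GG}. Boulton \cite[Remark~1]{B} pointed out that no analogue of it was available for general generators. He proved instead that the Gibbs property persists if $\int_0^1\|A\e^{-Tt}\|_q\dd t<\infty$ for a Schatten-von Neumann norm with $q<\infty$, a framework developed further in \cite{BD}. All these conditions are only sufficient. As for the unperturbed generator, Blunck and Weis \cite{BW} related the trace norm of a holomorphic semigroup to the resolvent. Mugnolo and Nittka \cite{MN} remarked that a characterisation of the Gibbs property in terms of the resolvent seems difficult.

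A single quantity answers both questions. Let $\nu_T(z,\eps)$ be the number of singular values of $T-z$ below $\eps$. It is positive exactly on the $\eps$-pseudospectrum, so
\[
   N_T(R,\eps)=\int_{\Re z<R}\nu_T(z,\eps)\dd^2z
\]
is the area of the pseudospectrum in a left half-plane, counted with multiplicity. In Section~\ref{sec:pseudo} we prove that every generator with compact resolvent satisfies
\begin{equation}\label{eq:trace}
   \|\e^{-Tt}\|_1\leq \frac{K}{\eps^2}\int_{\mathbb{C}}\e^{-t\Re z}\,\nu_T(z,\eps)\dd^2z \qquad \forall t,\eps>0,
\end{equation}
where $K$ is an absolute constant. In the opposite direction, one perturbation of norm $O(\eps)$ creates at least a constant times $R^{-2}N_T(R,\eps)$ eigenvalues in $\Re z\leq R$. Building on these two facts, we obtain the following equivalences for every such generator (Theorems~\ref{th:gibbs}, \ref{th:bounded} and~\ref{th:classP}).
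\begin{enumerate}[(I)]
\item $T$ generates a Gibbs semigroup if and only if
\[
   \log^+N_T(R,\e^{-\delta R})=o(R) \quad\text{as } R\to\infty,\qquad \forall\delta>0.
\]
\item $T+B$ generates a Gibbs semigroup for all bounded $B$ if and only if
\[
   \log^+N_T(R,1)=o(R) \quad\text{as } R\to\infty.
\]
\item $T+A$ generates a Gibbs semigroup for all $A$ of class~$\mathcal{P}$ if and only if
\[
   \lim_{\delta\to0^+}\limsup_{R\to\infty}R^{-1}\log^+N_T(R,\delta R)=0.
\]
\end{enumerate}
When (II) or (III) fails for a compact semigroup, the corresponding exponential rate is the exact time after which all the perturbed semigroups are of trace class. Moreover, (III) is equivalent to $\sup_{0<s\leq\beta}\|\e^{-Ts}\|_{\beta/s}<\infty$ for all $\beta>0$. This is the estimate behind the Ginibre-Gruber inequality, which is therefore necessary as well as sufficient. It holds whenever $\log\|\e^{-Tt}\|_1=O(t^{-1})$ as $t\to0^+$, and then no Schatten-von Neumann hypothesis on the perturbation is needed. On the other hand, if $T$ is an arbitrary Gibbs generator, the hypothesis of \cite{B} cannot be replaced by any weaker bound on the singular values of the perturbation.

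In Section~\ref{sec:schr} we work out (I)--(III) for $-\partial_x^2+\ci W(x)$ and find three different thresholds for the growth of $W'$. In Section~\ref{sec:osc} we consider trace norms which grow like a power of $t^{-1}$. The non-selfadjoint harmonic oscillator, rotated to the edge of its sector, is of this kind. For its perturbations, \cite[Corollary~3]{B} bounds the distance from the $n$th eigenvalue to that edge below by a multiple of $n^{1/2}$. Whether the exponent is optimal for potentials was left open there. Corollary~\ref{co:osc} shows that it is.

Several known ideas enter the proofs. Theorem~\ref{th:split} combines the Plancherel argument for the Gearhart-Pr\"uss theorem \cite{G,P,HeS} with the Cauchy-Green formula, in the spirit of Dyn'kin \cite{Dy}. Counting small singular values of $T-z$ is a standard device for random perturbations, \emph{cf.} \cite{HaS}. Theorem~\ref{th:create} is a simultaneous version of the fact that each point of the pseudospectrum is an eigenvalue of a rank one perturbation \cite{TE}. There is also a parallel with differentiable semigroups, where Renardy \cite{R} found instability under bounded perturbations and Iley \cite{I} characterised the stable generators.

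\section{Gibbs semigroups and their pseudospectra}\label{sec:pseudo}
Let $\mathcal{H}$ be a separable complex Hilbert space of infinite dimension. As in \cite{B}, we call $T$ a generator if $-T$ generates a $C_0$-semigroup $\e^{-Tt}$. We write $s_n(X)$ for the singular values of a compact operator, and $\mathcal{C}_q$ for the Schatten-von Neumann ideals. Here $\mathcal{C}_\infty$ is the space of compact operators, and $\|X\|_q=\infty$ if $X\notin\mathcal{C}_q$ and $q<\infty$. We use freely the inequalities of H\"older and Weyl, Lidskii's theorem and the lower semicontinuity of $\|\cdot\|_1$ under weak operator convergence, see \cite{S}. The letters $c,C$ denote positive constants which may change from line to line.

Throughout, $T$ is a generator with compact resolvent and
\[
   \|\e^{-Tt}\|\leq M \qquad \forall t\geq0.
\]
This bound is only a normalisation. Adding a real constant to $T$ translates the pseudospectra, and it affects neither \eqref{eq:trace} nor (I)--(III). For bounded $B$ we have \cite[Section~III.1]{EN}
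\begin{equation}\label{eq:bddpert}
   \|\e^{-(T+B)t}\|\leq M\e^{M\|B\|t},\qquad \|\e^{-(T+B)t}-\e^{-Tt}\|\leq M(\e^{M\|B\|t}-1).
\end{equation}

For each $z\in\mathbb{C}$, the operator $T-z$ is Fredholm of index zero and $|T-z|$ has compact resolvent. Hence there are orthonormal bases $\{u_k\}$ and $\{v_k\}$, and numbers $0\leq\sigma_1(z)\leq\sigma_2(z)\leq\dots\to\infty$, such that
\[
   (T-z)u_k=\sigma_k(z)v_k,\qquad (T-z)^*v_k=\sigma_k(z)u_k.
\]

\begin{De}
For $\eps>0$ and $R\in\mathbb{R}$, and with $\mathrm{d}^2z$ the area measure, let
\[
   \nu_T(z,\eps)=\#\{k:\sigma_k(z)<\eps\},\qquad N_T(R,\eps)=\int_{\Re z<R}\nu_T(z,\eps)\dd^2z\in[0,\infty].
\]
\end{De}

By the min-max principle, $\nu_T(z,\eps)$ is the largest dimension of a subspace of $\D(T)$ whose non-zero vectors satisfy $\|(T-z)u\|<\eps\|u\|$, and each $\sigma_k$ is Lipschitz with constant one. Also, $\|(T-z)^{-1}\|\leq M/|\Re z|$ for $\Re z<0$. Therefore
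\begin{equation}\label{eq:nu}
   \nu_{T+B}(z,\eps)\leq\nu_T(z,\eps+\|B\|) \qquad\text{and}\qquad \nu_T(z,\eps)=0\ \text{ if }\Re z\leq-M\eps.
\end{equation}

The next theorem is our main tool. When $N_T(R,\eps)=0$ it reduces to a quantitative form of the Gearhart-Pr\"uss theorem.

\begin{Th}\label{th:split}
There is an absolute constant $K$ with the following property. If $0<\eps\leq R$, $N_T(R,\eps)<\infty$ and $t>0$, then $\e^{-Tt}=X+Y$ where
\[
   \|X\|_1\leq\frac{K}{\eps^2}\int_{\Re z<R}\e^{-t\Re z}\nu_T(z,\eps)\dd^2z\leq\frac{K}{\eps^{2}}\e^{M\eps t}N_T(R,\eps)
\]
and $\|Y\|\leq 8M^2R\,\eps^{-1}\e^{-Rt}$.
\end{Th}
\begin{proof}
Fix an even function $\chi\in C_c^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $h(s)=(1-\chi(s))/s$, a smooth odd function with $|h|\leq2$. For $z=x+\ci y$, define the regularised resolvent
\[
   G(z)=\eps^{-1}\sum_k h(\sigma_k(z)/\eps)\,|u_k\rangle\langle v_k|,\qquad \|G(z)\|\leq2/\eps.
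\]

We first show that $G$ is continuously differentiable in the operator norm. It is the lower left entry of $\eps^{-1}h(D_z/\eps)$, where
\[
   D_z=\begin{pmatrix}0&T-z\\(T-z)^*&0\end{pmatrix}
\]
is selfadjoint on $\D(T^*)\oplus\D(T)$. As $h'\in H^1(\mathbb{R})$, we can write $h'(s)=\int g(r)\e^{\ci rs}\dd r$ with $g\in L^1(\mathbb{R})$. For selfadjoint $D$ and bounded selfadjoint $E$, Duhamel's formula gives
\[
   h(D+E)-h(D)=\int_{\mathbb{R}}g(r)\int_0^1\e^{\ci\theta r(D+E)}E\,\e^{\ci(1-\theta)rD}\dd\theta\dd r .
\]
Since $\|\e^{\ci r(D+E)}-\e^{\ci rD}\|\leq\min\{2,|r|\|E\|\}$, dominated convergence shows that $E\mapsto h(D+E)$ is continuously differentiable, with derivative bounded by $\|g\|_{L^1}$. Hence so is $G$, and $\partial_xG$, $\partial_yG$ and $\bar\partial G=\frac12(\partial_x+\ci\partial_y)G$ have norm at most $\|g\|_{L^1}\eps^{-2}$.

Next we bound the rank of $\bar\partial G$. Let $z\notin\operatorname{Spec}(T)$. Because $\chi$ has compact support in $(-1,1)$, the operator $G(w)-(T-w)^{-1}$ has rank at most $\nu_T(z,\eps)$ for all $w$ near $z$. Its difference quotients, and so its partial derivatives at $z$, have rank at most $2\nu_T(z,\eps)$. The resolvent is holomorphic, so $\bar\partial G(z)$ has rank at most $4\nu_T(z,\eps)$. Thus, outside a countable set,
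\begin{equation}\label{eq:dbar}
   \|\bar\partial G(z)\|_1\leq4\|g\|_{L^1}\eps^{-2}\nu_T(z,\eps).
\end{equation}

Let $0\leq\phi\in C_c^\infty(0,\infty)$ have integral one, and let $f(z)=\int\phi(s)\e^{-zs}\dd s$. This entire function decays rapidly in vertical strips. The resolvent is the Laplace transform of the semigroup, so Fourier inversion gives
\begin{equation}\label{eq:inversion}
   \frac1{2\pi}\int_{\mathbb{R}}f(x+\ci y)(T+a-\ci y)^{-1}\dd y=\int\phi(s)\e^{-(x+a)s}\e^{-Ts}\dd s
\end{equation}
for $a>0$ and $x\in\mathbb{R}$. On the line $x=-M\eps$ we have $G(z)=(T-z)^{-1}$. Moreover, $\frac{\mathrm{d}}{\mathrm{d}x}\int fG\dd y=2\int f\,\bar\partial G\dd y$. Integrating from $x=-M\eps$ to $x=R$ yields
\begin{equation}\label{eq:green}
   \int\phi(s)\e^{-Ts}\dd s=-\frac1\pi\int_{-M\eps<\Re z<R}f\,\bar\partial G\dd^2z+Y_\phi,
\end{equation}
where $Y_\phi=\frac1{2\pi}\int_{\mathbb{R}}(fG)(R+\ci y)\dd y$.

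To estimate $Y_\phi$, let $z=R+\ci y$, $T_z=T-z$ and $Q=(T_z+2R)^{-1}=(T+R-\ci y)^{-1}$. Then $G=Q+QLQ$, where
\[
   L=(T_zGT_z-T_z)+2R\,T_zG+2R(GT_z-I)+4R^2G .
\]
From the definition of $G$ we get $\|L\|\leq\eps+4R+8R^2/\eps\leq13R^2/\eps$. By Plancherel's theorem,
\[
   \frac1{2\pi}\int_{\mathbb{R}}\|Qu\|^2\dd y=\int_0^\infty\e^{-2Rs}\|\e^{-Ts}u\|^2\dd s\leq\frac{M^2}{2R}\|u\|^2,
\]
and the same bound holds for $Q^*$. Apply \eqref{eq:inversion} to the term $Q$ and the Cauchy-Schwarz inequality to $\langle LQu,Q^*v\rangle$. As $|f(R+\ci y)|\leq f(R)$, we obtain
\[
   \|Y_\phi\|\leq\Big(M+\frac{13M^2R}{2\eps}\Big)f(R)\leq8M^2R\,\eps^{-1}f(R).
\]
Finally, let the support of $\phi$ shrink to $\{t\}$. The left side of \eqref{eq:green} tends strongly to $\e^{-Tt}$, and $f(z)\to\e^{-zt}$ boundedly in the strip. By \eqref{eq:dbar}, the first term on the right converges in $\|\cdot\|_1$ to an operator $X$ which satisfies the stated bound with $K=4\|g\|_{L^1}/\pi$.
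\end{proof}

\begin{Co}\label{co:trace}
Inequality \eqref{eq:trace} holds for every generator with compact resolvent.
\end{Co}
\begin{proof}
If the right side is finite, then $N_T(R,\eps)<\infty$ for all $R$. Let $R\to\infty$ in Theorem~\ref{th:split}.
\end{proof}

For a normal operator, \eqref{eq:trace} is an equality with $1/\pi$ in place of $K$. To obtain a converse in general, we show that approximate eigenvectors with well separated frequencies are almost orthogonal.

\begin{Le}\label{le:riesz}
Let $\Lambda>0$, $y\in\mathbb{R}$ and $y_j=y+4\pi M\Lambda j$ for $j\in\mathbb{Z}$. Let finitely many $w_j\in\D(T)$ satisfy $\|(T-\ci y_j)w_j\|\leq\Lambda\|w_j\|$. Then
\[
   \frac{1}{2M}\Big(\sum_j\|w_j\|^2\Big)^{1/2}\leq\Big\|\sum_jw_j\Big\|\leq2M\Big(\sum_j\|w_j\|^2\Big)^{1/2}.
\]
\end{Le}
\begin{proof}
Assume that $\sum\|w_j\|^2=1$. Let $w(s)=\sum\e^{-\ci y_js}w_j$ and $p=(2M\Lambda)^{-1}$. The exponentials are orthogonal on any interval of length $p$. On such an interval, the mean of $\|w\|^2$ is one and the mean of $\|w'+Tw\|^2$ is at most $\Lambda^2$. Duhamel's formula then gives
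\[
   \|w(s')\|\leq M\|w(s)\|+Mp\Lambda=M\|w(s)\|+\tfrac12 \qquad (s\leq s'\leq s+p).
\]
Now $\|w\|$ takes the value one somewhere in $[-p,0]$ and somewhere in $[0,p]$. Hence $\|w(0)\|\leq M+\frac12$ and $1\leq M\|w(0)\|+\frac12$.
\end{proof}

\begin{Th}\label{th:create}
Let $0<\eps\leq R$ and let $n$ be a real number with
\[
   0<n\leq\frac{N_T(R,\eps)}{51M^3R^2}.
\]
There is a finite rank operator $B$ with $\|B\|\leq4M^2\eps$, such that $T+B$ has at least $n$ linearly independent eigenvectors with eigenvalues in $\Re z\leq R$.
\end{Th}
\begin{proof}
Let $\Lambda=2MR$ and $\ell=4\pi M\Lambda$. By \eqref{eq:nu},
\[
   N_T(R,\eps)=\int_{-MR}^R\int_0^\ell\sum_{j\in\mathbb{Z}}\nu_T(x+\ci(y+j\ell),\eps)\dd y\dd x .
\]
The rectangle has area at most $16\pi M^3R^2<51M^3R^2$. So there is a point $(x,y)$ in it, and finitely many $z_j=x+\ci(y+j\ell)$, with $\sum\nu_T(z_j,\eps)\geq n$.

Let $E_j$ be the spectral subspace of $|T-z_j|$ for $[0,\eps)$. For $w_j\in E_j$, put $f_j=(T-z_j)w_j$. Then $\|f_j\|\leq\eps\|w_j\|$ and $\|(T-z_j)^*f_j\|\leq\eps\|f_j\|$. Since $|x|+\eps\leq\Lambda$, Lemma~\ref{le:riesz} applies to $T$ and the $w_j$, and also to $T^*$ and the $f_j$. Hence the sum $E$ of the $E_j$ is direct, and $\|\sum f_j\|\leq4M^2\eps\|\sum w_j\|$. Define $B\sum w_j=-\sum f_j$ on $E$ and $B=0$ on $E^\perp$. Then $T+B=z_j$ on $E_j$.
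\end{proof}

\begin{Co}\label{co:lower}
If $0<\eps\leq R$, $t>0$ and $16M^4\eps t\leq\e^{-Rt}$, then
\[
   N_T(R,\eps)\leq102M^3R^2\e^{Rt}\|\e^{-Tt}\|_1 .
\]
\end{Co}
\begin{proof}
Take $n$, $B$ and $E$ as above. By \eqref{eq:bddpert},
\[
   \|\e^{-(T+B)t}-\e^{-Tt}\|\leq8M^4\eps t\leq\tfrac12\e^{-Rt}.
\]
Weyl's inequality on the invariant subspace $E$ gives
\[
   \e^{-Rt}\dim E\leq\|\e^{-(T+B)t}\!\upharpoonright_E\|_1\leq\|\e^{-Tt}\|_1+\tfrac12\e^{-Rt}\dim E .
\]
So every admissible $n$ is at most $2\e^{Rt}\|\e^{-Tt}\|_1$.
\end{proof}

We can now characterise the generators of Gibbs semigroups. By monotonicity in $\delta$, the condition below is the one in (I).

\begin{Th}\label{th:gibbs}
The semigroup $\e^{-Tt}$ is a Gibbs semigroup if and only if, for every $\delta>0$,
\[
   N_T(R,\e^{-\delta R})\leq\e^{\delta R}\qquad\text{for all sufficiently large }R.
\]
\end{Th}
\begin{proof}
Necessity follows from Corollary~\ref{co:lower} with $\eps=\e^{-\delta R}$ and $t=\delta/2$. Conversely, fix $t>0$ and let $\delta=t/10$. Theorem~\ref{th:split} with $\eps=\e^{-\delta R}$ gives $\|X\|_1\leq C\e^{3\delta R}$ and $\|Y\|\leq CR\e^{-9\delta R}$ for large $R$. So $\e^{-Tt}$ is compact. Choosing $R$ such that $\e^{12\delta R}=n$, we get
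\[
   s_n(\e^{-Tt})\leq n^{-1}\|X\|_1+\|Y\|=O(n^{-3/4}\log n).
\]
Thus $\e^{-Tt}\in\mathcal{C}_2$ for all $t>0$, and $\e^{-Tt}=(\e^{-Tt/2})^2\in\mathcal{C}_1$.
\end{proof}

\section{Stability of the Gibbs property}\label{sec:stab}
In this section $\e^{-Tt}$ is compact for all $t>0$. This is no restriction in (II) and (III), because both sides of each equivalence imply it, by Corollary~\ref{co:trace}. Compactness gives $\|(T+1-\ci y)^{-1}\|\to0$ as $|y|\to\infty$, \cite[Theorem~1]{B}. So $\sigma_1(z)\to\infty$ in vertical strips, and $N_T(R,\eps)$ is always finite.

Bounded perturbations of $T$ also generate compact semigroups \cite[Theorem~III.1.16]{EN}. If $S$ generates a compact semigroup, we list its eigenvalues $\lambda_n(S)$ with algebraic multiplicity and with non-decreasing real part. The list may be finite or empty. The non-zero eigenvalues of $\e^{-St}$ are then the $\e^{-\lambda_n(S)t}$.

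\begin{De}
The critical times $0\leq\tB\leq\tP\leq\infty$ of $T$ are
\[
   \tB=\limsup_{R\to\infty}\frac{\log^+N_T(R,1)}{R},\qquad \tP=\lim_{\delta\to0^+}\limsup_{R\to\infty}\frac{\log^+N_T(R,\delta R)}{R}.
\]
\end{De}

The following lemma lets us shrink a perturbation without moving its eigenvalues far to the right.

\begin{Le}\label{le:shrink}
Let $B_0,B$ be bounded. Suppose that $T+B_0+B$ has at least $n\in\mathbb{N}$ eigenvalues in $\Re z\leq R$. For $0<r<1<\rho$ there is $\zeta\in\mathbb{C}$ with $|\zeta|=r$, such that $T+B_0+\zeta B$ has at least $n$ eigenvalues and
\[
   \frac1n\sum_{j=1}^n\Re\lambda_j(T+B_0+\zeta B)\leq R+\big(R+M\|B_0\|+M\rho\|B\|\big)\frac{\log(1/r)}{\log\rho}.
\]
\end{Le}
\begin{proof}
Let $n\psi(\zeta)$ be the logarithm of the spectral radius of the $n$th exterior power of $\e^{-(T+B_0+\zeta B)}$. Then $-\psi(\zeta)$ is the mean on the left side, or $+\infty$ if there are fewer than $n$ eigenvalues. By Vesentini's theorem \cite{V}, the logarithm of the spectral radius of a holomorphic family is subharmonic. So $m(\varrho)=\max_{|\zeta|=\varrho}\psi(\zeta)$ is a convex function of $\log\varrho$. With $\theta=\log(1/r)/\log\rho$, this gives
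\[
   m(r)\geq(1+\theta)m(1)-\theta m(\rho).
\]
Now $m(1)\geq-R$ by hypothesis, and $m(\rho)\leq M(\|B_0\|+\rho\|B\|)$ by \eqref{eq:bddpert}.
\end{proof}

\begin{Th}\label{th:bounded}
\begin{enumerate}[(a)]
\item If $t>\tB$, then $\e^{-(T+B)t}\in\mathcal{C}_1$ for every bounded $B$.
\item For all $B$ in a dense $G_\delta$ subset of $\mathcal{C}_\infty$ and all $0<t<\tB$,
\[
   Z_t(B):=\sum_n\e^{-t\Re\lambda_n(T+B)}=\infty,\quad\text{and hence}\quad\e^{-(T+B)t}\notin\mathcal{C}_1 .
\]
\end{enumerate}
In particular, all bounded perturbations of $T$ generate Gibbs semigroups if and only if $\tB=0$.
\end{Th}
\begin{proof}
Let $\tau(\eps)=\limsup_{R\to\infty} R^{-1}\log^+N_T(R,\eps)$. If $t>\tau(\eps)$, then the function $\e^{-t\Re z}\nu_T(z,\eps)$ is integrable. By \eqref{eq:nu}, and by \eqref{eq:trace} at the level $\eps/2$,
\begin{equation}\label{eq:ball}
   \sup_{\|B\|\leq\eps/2}Z_t(B)\leq\sup_{\|B\|\leq\eps/2}\|\e^{-(T+B)t}\|_1<\infty .
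\end{equation}

Now let $0<t<\kappa<\tau(\eps)$. We claim that $Z_t$ is unbounded in every neighbourhood of every $B_0\in\mathcal{C}_\infty$. For a sequence of $R\to\infty$, Theorem~\ref{th:create} gives finite rank operators $B_R$ with $\|B_R\|\leq4M^2\eps$, such that $T+B_R$ has $n\geq\e^{\kappa R}$ eigenvalues in $\Re z\leq R$. Apply Lemma~\ref{le:shrink} with $B=B_R-B_0$, $\rho=R$ and any fixed $r\in(0,1)$. The resulting mean is at most $R+O(R/\log R)$. By convexity of the exponential,
\[
   Z_t(B_0+\zeta B)\geq\exp\big(\kappa R-tR-O(R/\log R)\big)\to\infty .
\]
As $\|\zeta B\|\leq r(4M^2\eps+\|B_0\|)$, the claim follows.

Comparing the claim with \eqref{eq:ball} shows that $\tau(\eps)$ does not depend on $\eps$. So it equals $\tB$, and (a) follows from \eqref{eq:ball}. The sets $\{B\in\mathcal{C}_\infty:Z_t(B)>m\}$ are open, because finite systems of isolated eigenvalues depend continuously on $B$. They are dense for $0<t<\tB$. Intersecting them over rational $t$ and integer $m$ gives (b).
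\end{proof}

By \cite[Lemma~1]{B}, a perturbation in $\mathcal{C}_q$ with $q<\infty$ always preserves the Gibbs property. The following example shows that no weaker bound on its singular values suffices. Let $1\geq b_1\geq b_2\geq\dots>0$ be a sequence which lies in no $\ell^q$ with $q<\infty$. We can choose integers $m_j\geq\max\{3,2m_{j-1}\}$ such that, with $k_j=\lceil\log m_j\rceil$ and $\mu_j=jk_j$,
\[
   b_{2m_j}\geq m_j^{-1/j^2}\qquad\text{and}\qquad\mu_j\leq m_j^{1/j^2}.
\]
Let $T_j=\mu_j(I-J_j)$, where $J_j$ is the nilpotent Jordan block of size $k_j$. Let $T$ be the orthogonal sum of $m_j$ copies of $T_j$ for all $j$. It is m-accretive and
\[
   \|\e^{-T_jt}\|\leq\e^{-\mu_jt}\sum_{l<k_j}\frac{(\mu_jt)^l}{l!}\leq2^{k_j}\e^{-\mu_jt/2}.
\]
So $\|\e^{-Tt}\|_1\leq\sum_jk_j(2\e)^{k_j}\e^{-jk_jt/2}<\infty$ for all $t>0$. Let $B$ have the single non-zero entry $-b_{2m_j}$ in the lower left corner of each copy of $T_j$. Then $s_n(B)\leq b_n$, because $m_1+\dots+m_j\leq2m_j$. But $T+B$ has the eigenvalue
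\[
   \mu_j\big(1-(b_{2m_j}/\mu_j)^{1/k_j}\big)\leq j\log(\mu_j/b_{2m_j})\leq\tfrac2j\log m_j
\]
with multiplicity at least $m_j$. Hence $\e^{-(T+B)t}\notin\mathcal{C}_1$ for all $t>0$.

We turn to unbounded perturbations. A closed operator $A$ is a class~$\mathcal{P}$ perturbation of $T$ if $\D(A)$ contains the range of $\e^{-Ts}$ for all $s>0$ and
\[
   \|A\|_{\mathcal{P}}:=\int_0^1\|A\e^{-Ts}\|\dd s<\infty .
\]
Then $\D(A)\supset\D(T)$, and $T+A$ is a generator on $\D(T)$. Its semigroup is the sum of the Dyson-Phillips expansion $\sum_{k\geq0}(-1)^kS_k(t)$, where $S_0(t)=\e^{-Tt}$ and
\[
   S_k(t)=\int_{\substack{s_0+\dots+s_k=t\\ s_j>0}}\e^{-Ts_0}A\e^{-Ts_1}\cdots A\e^{-Ts_k}\dd s_1\cdots\mathrm{d}s_k .
\]
The expansion converges in the operator norm for all $t>0$. See \cite[Chapter~XIII]{HP} and \cite[Section~3.1]{D}.

\begin{Th}\label{th:classP}
\begin{enumerate}[(a)]
\item If $t>\tP$, then $\e^{-(T+A)t}\in\mathcal{C}_1$ for every class~$\mathcal{P}$ perturbation $A$, and the Dyson-Phillips expansion converges absolutely in $\|\cdot\|_1$.
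\item There is a class~$\mathcal{P}$ perturbation $A$ such that $\e^{-(T+A)t}\notin\mathcal{C}_1$ for all $0<t<\tP$.
\item With $\inf\emptyset=\infty$,
\[
   \tP=\inf\Big\{\beta>0:\ \sup_{0<s\leq\beta}\|\e^{-Ts}\|_{\beta/s}<\infty\Big\}.
\]
\end{enumerate}
In particular, all class~$\mathcal{P}$ perturbations of $T$ generate Gibbs semigroups if and only if $\tP=0$.
\end{Th}
\begin{proof}
Let $\beta_*$ be the infimum in (c). We prove that $\beta_*\leq\tP$, that the conclusion of (a) holds for $t>\beta_*$, and (b). The last two statements give $\tP\leq\beta_*$, so this is enough.

\emph{Step 1.} Let $\tP<\kappa<\kappa'<\beta$. Choose $\delta\in(0,1)$ and $R_0>0$ such that $K(\delta R)^{-2}N_T(R,\delta R)\leq\e^{\kappa R}$ for $R\geq R_0$. Let $0<s\leq s_*=(\kappa'-\kappa)/(M+1)$. If $n=\e^{\kappa'R}$ with $R\geq R_0$, Theorem~\ref{th:split} gives
\[
   s_n(\e^{-Ts})\leq\e^{(Ms+\kappa-\kappa')R}+8M^2\delta^{-1}\e^{-Rs}\leq9M^2\delta^{-1}n^{-s/\kappa'}.
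\]
For the remaining $n$ we have $s_n(\e^{-Ts})\leq M\leq M\e^{s_*R_0}n^{-s/\kappa'}$. Since $\sum n^{-\beta/\kappa'}$ converges, $\|\e^{-Ts}\|_{\beta/s}$ is bounded for $s\leq s_*$. For $s_*<s\leq\beta$, use $\|\e^{-Ts}\|_{\beta/s}\leq\|\e^{-Ts/m}\|_{m\beta/s}^m$ with $m=\lceil\beta/s_*\rceil$. Hence $\beta_*\leq\tP$.

\emph{Step 2.} Here we follow \cite{GG,ANB}. Suppose that $L=\sup_{s\leq\beta}\|\e^{-Ts}\|_{\beta/s}$ is finite and that $t>\beta$. Put $\theta=1-\beta/t$. For $0<s\leq t$, the factorisation $\e^{-Ts}=\e^{-T\theta s}\e^{-T\beta s/t}$ gives
\[
   \|\e^{-Ts}\|_{t/s}\leq ML,\qquad\|A\e^{-Ts}\|_{t/s}\leq L\|A\e^{-T\theta s}\|.
\]
By H\"older's inequality with exponents $t/s_j$, for any $\rho>0$,
\[
   \|S_k(t)\|_1\leq ML\e^{\rho t}\Big(L\int_0^\infty\e^{-\rho s}\|A\e^{-T\theta s}\|\dd s\Big)^k.
\]
For large $\rho$ the right side is summable in $k$.

\emph{Step 3.} Let $0<t<\tP$ and $\eta>0$. Let $A_0$ be of finite rank and let $\Pi$ be an orthogonal projection of finite rank. We claim that there are finite rank operators $B'$, with $\Pi B'=0$ and $\|B'\|_{\mathcal{P}}\leq\eta$, for which $\|\e^{-(T+A_0+B')t}\|_1$ exceeds any given bound. We take the perturbation of Theorem~\ref{th:create} and switch it off on the few directions where the semigroup decays slowly.

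Fix $\kappa\in(t,\tP)$ and $\theta\in(0,1)$ such that $\omega=(1-\theta)\kappa-t>0$. Let $\delta\in(0,1)$ be small, to be chosen below, and let $\Phi(R)=N_T(R,\delta R)$. The function $\e^{-\kappa R}\Phi(R)$ is unbounded on $(0,\infty)$, but it is bounded on bounded intervals. So there are arbitrarily large $R$ at which it exceeds both one and half of its supremum over $(0,R]$. For such $R$,
\[
   \Psi:=\e^{-(1-\theta)\kappa R}\Phi(R)\geq1\qquad\text{and}\qquad\Phi(\theta R)\leq2\Psi .
\]
Apply Theorem~\ref{th:split} with the parameters $\theta R$ and $\delta\theta R$, at the times $l/R$ for integers $1\leq l\leq R$. If $R$ is large, we get
\[
   \e^{-Tl/R}=X_l+Y_l,\qquad\|X_l\|_1\leq\e^{M\delta R}\Psi,\qquad\|Y_l\|\leq8M^2\delta^{-1}\e^{-\theta l}.
\]
Let $I-P$ be the orthogonal projection onto the span of all the left singular vectors of the $X_l$ with singular values above $1/R$. Then $\|PX_l\|\leq1/R$ and $\operatorname{rank}(I-P)\leq R^2\e^{M\delta R}\Psi$. As $\|P\e^{-Ts}\|\leq M\|P\e^{-Tl/R}\|$ for $s\geq l/R$,
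\[
   \|P\|_{\mathcal{P}}\leq\frac MR\sum_{0\leq l\leq R}\Big(\frac1R+\min\{M,8M^2\delta^{-1}\e^{-\theta l}\}\Big)\leq\frac{C_0}R\log\frac\e\delta,
\]
where $C_0$ depends only on $M$ and $\theta$.

By Theorem~\ref{th:create} and Weyl's inequality, there is a finite rank $B$ with $\|B\|\leq4M^2\delta R$ and
\begin{equation}\label{eq:large}
   \|\e^{-(T+B)t}\|_1\geq cR^{-2}\Phi(R)\e^{-Rt}=cR^{-2}\e^{\omega R}\Psi .
\end{equation}
Set $B'=(I-\Pi)BP$. Then $\|B'\|_{\mathcal{P}}\leq4M^2C_0\,\delta\log(\e/\delta)$, and
\[
   \|A_0+B'-B\|_1\leq\|A_0\|_1+\|B\|\big(\operatorname{rank}\Pi+\operatorname{rank}(I-P)\big)\leq CR^3\e^{M\delta R}\Psi .
\]
By Duhamel's formula and \eqref{eq:bddpert},
\begin{equation}\label{eq:small}
   \|\e^{-(T+A_0+B')t}-\e^{-(T+B)t}\|_1\leq CR^3\e^{(M+4M^3t)\delta R}\Psi .
\end{equation}
The constants do not depend on $R$. Choose $\delta$ so that $4M^2C_0\,\delta\log(\e/\delta)\leq\eta$ and $(M+4M^3t)\delta<\omega$. The claim follows from \eqref{eq:large} and \eqref{eq:small} as $R\to\infty$.

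\emph{Step 4.} If $\|A\|_{\mathcal{P}},\|A'\|_{\mathcal{P}}\leq\frac12$ and $s\leq1$, the Dyson-Phillips expansion gives $\|\e^{-(T+A)s}\|\leq2M$ and
\[
   \|\e^{-(T+A)s}-\e^{-(T+A')s}\|\leq M\sum_{k\geq1}k2^{1-k}\|A-A'\|_{\mathcal{P}}=4M\|A-A'\|_{\mathcal{P}}.
\]
By the semigroup property, for each $t>0$ the map $A\mapsto\|\e^{-(T+A)t}\|_1$ is therefore lower semicontinuous with respect to $\|\cdot\|_{\mathcal{P}}$ on the set $\|A\|_{\mathcal{P}}\leq\frac12$.

Assume that $\tP>0$. Take a sequence in $(0,\tP)$ which tends to $\tP$, and let $\{t_k\}$ contain each of its terms infinitely often. Let $\{e_i\}$ be an orthonormal basis of $\mathcal{H}$. Using Step~3, choose inductively finite rank operators $B_k$ and numbers $r_k>0$ as follows. With $A_k=B_1+\dots+B_k$, we require that $B_k^*e_i=0$ for $i\leq k$,
\[
   \|B_k\|_{\mathcal{P}}\leq2^{-k-1}\min\{1,r_1,\dots,r_{k-1}\}\qquad\text{and}\qquad\|\e^{-(T+A_k)t_k}\|_1>k .
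\]
Then pick $r_k$ so that the last inequality persists when $A_k$ is replaced by any $A$ with $\|A\|_{\mathcal{P}}\leq\frac12$ and $\|A-A_k\|_{\mathcal{P}}\leq r_k$.

The sum $\sum B_k^*$ is finite on each vector in the linear span of $\{e_i\}$. Let $A$ be its adjoint, a closed operator. Since $\|B_k\e^{-Ts}\|\leq M\|B_k\|_{\mathcal{P}}/\min\{s,1\}$, the series $\sum B_k\e^{-Ts}$ converges in norm for $s>0$. So $\D(A)$ contains the range of $\e^{-Ts}$, and $A\e^{-Ts}=\sum B_k\e^{-Ts}$. Thus $A$ is of class~$\mathcal{P}$, with $\|A\|_{\mathcal{P}}\leq\frac12$ and $\|A-A_k\|_{\mathcal{P}}\leq r_k$. It follows that $\|\e^{-(T+A)t_k}\|_1>k$ for all $k$. The trace norm is then infinite at every $t_k$, and hence at all earlier times.
\end{proof}

\begin{Co}\label{co:simple}
If $\|\e^{-Tt}\|_1\leq\e^{C/t}$ for all small $t>0$, then $T+A$ generates a Gibbs semigroup for every class~$\mathcal{P}$ perturbation $A$.
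\end{Co}
\begin{proof}
By interpolation, $\|\e^{-Ts}\|_{\beta/s}\leq M\|\e^{-Ts}\|_1^{s/\beta}$. This is bounded on $(0,\beta]$ for every $\beta>0$, so $\tP=0$.
\end{proof}

\section{Schr\"odinger operators with imaginary potential}\label{sec:schr}
Let $W\in C^2(\mathbb{R})$ be real and such that
\begin{equation}\label{eq:W}
   W'\geq1,\qquad\lim_{|x|\to\infty}W'(x)=\infty,\qquad|W''(x)|\leq C(1+|x|)^{-1/2}.
\end{equation}
In this section $T$ is the closure of $-\partial_x^2+\ci W$ on $C_c^\infty(\mathbb{R})$. It is m-accretive on $L^2(\mathbb{R})$ \cite[Section~VII.2]{EE}, so $M=1$.

We compare $T$ locally with the complex Airy operator $L_F=-\partial_x^2+\ci Fx$, where $F>0$. This is a familiar method, see \cite{AS}. In the Fourier variable,
\begin{equation}\label{eq:airy}
   (\e^{-L_Ft}u)^{\wedge}(\xi)=\exp\Big(-\int_0^t(\xi+Fs)^2\dd s\Big)\hat u(\xi+Ft).
\end{equation}
Hence $\|\e^{-L_Ft}\|=\e^{-F^2t^3/12}$. Let $R>0$. Since $Rt-F^2t^3/24\leq2R^{3/2}/F$, for $\Re z\leq R$ we have
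\begin{equation}\label{eq:airyres}
   \|(L_F-z)^{-1}\|\leq\int_0^\infty\e^{Rt-F^2t^3/12}\dd t\leq3F^{-2/3}\e^{2R^{3/2}/F}.
\end{equation}

\begin{Le}\label{le:upper}
The operator $T$ has compact resolvent. Let $\eta>0$, let $R$ be sufficiently large depending on $\eta$, and let $0<\eps\leq R$. Suppose that
\begin{equation}\label{eq:gap}
   \tfrac16W'(a)^{2/3}\exp\big(-2R^{3/2}/W'(a)\big)\geq\eps+\e^{-\eta R/7}\qquad\forall\,|a|\geq\e^{\eta R}.
\end{equation}
Then $N_T(R,\eps)\leq\e^{2\eta R}$.
\end{Le}
\begin{proof}
Let $R\geq1$ and $\Re z\leq R$, and write $\Im z=W(a)$. Take the real part of $\langle(T-z)u,u\rangle$ and the imaginary part of $\langle(T-z)u,\tanh(\cdot-a)u\rangle$. As $(W(x)-W(a))\tanh(x-a)\geq|x-a|-1$, we obtain
\begin{gather*}
   \|u'\|^2\leq\|(T-z)u\|\|u\|+R\|u\|^2,\\
   \int|x-a||u|^2\dd x\leq\big(\|u\|+\|u'\|+\|(T-z)u\|\big)\|u\|.
\end{gather*}
These bounds extend from $C_c^\infty(\mathbb{R})$ to $\D(T)$, and they show that the resolvent is compact. If $\|u\|=1$ and $\|(T-z)u\|<\eps$, they give
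\begin{equation}\label{eq:apriori}
   \|u'\|^2\leq2R\qquad\text{and}\qquad\int|x-a||u|^2\dd x\leq4R.
\end{equation}
So $\nu_T(z,\eps)$ is at most the number of eigenvalues of $-\partial_x^2+|x|$ in $[0,6R]$, which is $O(R^{3/2})$.

Suppose that such a vector $u$ exists and that $|a|\geq\e^{\eta R}$. Let $\ell=|a|^{1/6}$. Take a smooth $0\leq\psi\leq1$ which equals one for $|x-a|\leq\ell$, vanishes for $|x-a|\geq2\ell$ and satisfies $|\psi'|+|\psi''|\leq C/\ell$. By \eqref{eq:apriori}, $\|\psi u\|\geq\frac12$ for large $R$. On the support of $\psi$, the function $W$ differs from its tangent at $a$ by at most $C\ell^2|a|^{-1/2}=C/\ell$. Hence, for large $R$,
\[
   \big\|\big(-\partial_x^2+\ci W'(a)(x-a)-\Re z\big)\psi u\big\|\leq\eps+C\sqrt R/\ell<\eps+\e^{-\eta R/7}.
\]
This contradicts \eqref{eq:airyres} and \eqref{eq:gap}. Now $|W(a)|\leq C(1+|a|)^{3/2}$. So, in the half-plane $\Re z<R$, the function $\nu_T(\cdot,\eps)$ vanishes outside a rectangle of area $O(R\e^{3\eta R/2})$. The conclusion follows.
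\end{proof}

For the lower bounds, fix $u_0\in C_c^\infty(-\frac12,\frac12)$ with $\|u_0\|=1$ and $\hat u_0\geq0$. A normalised convolution square of a real even function will do. Let $u_a=u_0(\cdot-a)$ and $c_0=\|\hat u_0\|_{L^2(-1,1)}>0$.

\begin{Le}\label{le:lower}
Let $|a|\geq1$, $F=W'(a)$ and $0<t\leq t_0$. Then
\begin{equation}\label{eq:low0}
   \|\e^{-Tt}u_a\|\geq c_0\e^{-t(1+Ft)^2}-C|a|^{-1/2}.
\end{equation}
Let $\eps>0$ and $1\leq k\leq2F/\eps$. Let $V$ be continuous with $|V|\leq\eps$, and suppose that $V(x)=-\eps\cos k(x-a)$ for $|x-a|\leq|a|/8$. Then
\begin{equation}\label{eq:lowV}
   \|\e^{-(T+V)t}u_a\|\geq c_0\exp\Big(-t(1+k)^2-\frac{tF}k\log\frac{2F}{\eps k}\Big)-C|a|^{-1/2}.
\end{equation}
The constants $C$ depend only on $W$, $t_0$ and $\eps$.
\end{Le}
\begin{proof}
For \eqref{eq:low0}, take $\eps=0$ and $V=0$ in what follows. Let $q=\ci W+V$ and
\[
   q_a(x)=\ci W(a)+\ci F(x-a)-\eps\cos k(x-a).
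\]
Considering $|x-a|\leq|a|/8$ and $|x-a|>|a|/8$ separately, we get from \eqref{eq:W} that
\[
   |q(x)-q_a(x)|\leq C|a|^{-1/2}(1+|x-a|)^3 .
\]
Let $b_s$ be a Brownian motion of variance $2s$. The Feynman-Kac formula reads
\[
   \e^{-(-\partial_x^2+q)t}u_a(x)=\mathbb{E}\Big[\e^{-\int_0^tq(x+b_s)\dd s}u_a(x+b_t)\Big],
\]
and similarly for $q_a$. Both potentials have real part at least $-\eps$. If $u_a(x+b_t)\neq0$, then $|x+b_s-a|\leq1+|b_t-b_s|$. So the two expectations differ by at most
\[
   C\e^{\eps t}|a|^{-1/2}\,\mathbb{E}\Big[|u_a(x+b_t)|\int_0^t(2+|b_t-b_s|)^3\dd s\Big].
\]
By Minkowski's inequality, this has norm at most $C|a|^{-1/2}$ in $L^2(\mathbb{R})$. It remains to bound $\|\e^{-(L_F-\eps\cos kx)t}u_0\|$ from below. For $\eps=0$, the required bound follows directly from \eqref{eq:airy}.

Let $\eps>0$. Both $\e^{-L_Fs}$ and multiplication by $\e^{\pm\ci kx}$ preserve positivity of the Fourier transform. We may therefore discard any part of the Dyson-Phillips expansion. Keep only the term with $m=\lfloor tF/k\rfloor$ factors $\frac\eps2\e^{\ci kx}$, and in it only the times for which the $l$th factor acts during $((l-1)k/F,\,lk/F)$. These times form a set of measure $(k/F)^m$. For each choice of them, the value $\hat u_0(\xi)$ is carried along a path $\xi(s)$ which drifts to the left with speed $F$ and jumps to the right by $k$ at the chosen times. On the way it is multiplied by $(\eps/2)^m\exp(-\int_0^t\xi(s)^2\dd s)$. All these paths satisfy $|\xi(s)-\xi|\leq k$, and they all end at $\xi+mk-Ft$. Hence
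\[
   \|\e^{-(L_F-\eps\cos kx)t}u_0\|\geq c_0\e^{-t(1+k)^2}\Big(\frac{\eps k}{2F}\Big)^m,
\]
which gives \eqref{eq:lowV}.
\end{proof}

\begin{Th}\label{th:schr}
Let $W$ satisfy \eqref{eq:W}. All the limits below are taken as $|x|\to\infty$.
\begin{enumerate}[(a)]
\item $T$ generates a Gibbs semigroup if and only if $W'(x)/\log^{1/2}|x|\to\infty$.
\item All bounded perturbations of $T$ generate Gibbs semigroups if and only if $W'(x)\log W'(x)/\log^{3/2}|x|\to\infty$. If this fails, there is a smooth real potential $V$ of arbitrarily small supremum norm such that $T+V$ does not generate a Gibbs semigroup.
\item All class~$\mathcal{P}$ perturbations of $T$ generate Gibbs semigroups if and only if $\liminf W'(x)/\log^{3/2}|x|>0$.
\item If $W'(x)\log W'(x)/\log|x|\to0$, then $\e^{-(T+\eps\cos x)t}\notin\mathcal{C}_2$ for all $\eps,t>0$.
\end{enumerate}
\end{Th}
\begin{proof}
We begin with sufficiency. Fix $\eta>0$ and let $F=W'(a)$. The following estimates are uniform in $|a|\geq\e^{\eta R}$ as $R\to\infty$. Under the condition in (a), $R^{3/2}/F=o(R)$, so \eqref{eq:gap} holds with $\eps=\e^{-2\eta R}$. Under the condition in (b), $R^{3/2}/F=o(\log F)$, so \eqref{eq:gap} holds with $\eps=1$. Under the condition in (c), $F\geq c(\eta R)^{3/2}$, so \eqref{eq:gap} holds with $\eps=\delta R$ for some $\delta=\delta(\eta)>0$. Since $\eta$ is arbitrary, Lemma~\ref{le:upper} and Theorems~\ref{th:gibbs}, \ref{th:bounded} and~\ref{th:classP} give the three conclusions.

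For the converse statements, take $|x_j|\to\infty$ along which the relevant condition fails, with $|x_{j+1}|\geq4|x_j|$. In (d), any such sequence will do. Let $F_j=W'(x_j)$ and $I_j=\{a:|a-x_j|\leq|x_j|^{1/2}\}$. By \eqref{eq:W}, $W'=F_j+O(1)$ on $I_j$. Given any $k\geq1$, for large $j$ the interval $I_j$ contains at least $\frac14|x_j|^{1/2}$ points $a$, at mutual distance at least one, with $\cos ka=-1$. The corresponding $u_a$ are orthonormal. So, for every bounded operator $X$ and $2\leq p<\infty$,
\begin{equation}\label{eq:ortho}
   \|X\|_p^p\geq\sum_a\|Xu_a\|^p\geq\tfrac14|x_j|^{1/2}\min_a\|Xu_a\|^p .
\end{equation}
In particular, $X\notin\mathcal{C}_2$ if $\min_a\|Xu_a\|\geq|x_j|^{-1/5}$ for all large $j$.

In (a) we have $F_j^2\leq C\log|x_j|$. By \eqref{eq:low0}, this test applies to $X=\e^{-Tt}$ for small $t>0$.

In (b) we have $F_j\log F_j\leq C\log^{3/2}|x_j|$. Put $k_j=(F_j\log F_j)^{1/3}$. Given $\eps>0$, choose a smooth real $V$ with $|V|\leq\eps$ and $V(x)=\eps\cos k_jx$ for $|x-x_j|\leq|x_j|/4$. The exponent in \eqref{eq:lowV} is at least $-Ctk_j^2\geq-Ct\log|x_j|$. So the test applies to $X=\e^{-(T+V)t}$ for small $t>0$.

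In (d), take $k=1$ and $V=\eps\cos x$. For every fixed $t$, the exponent in \eqref{eq:lowV} is $o(\log|x_j|)$, and the test applies again.

In (c), the numbers $s_j=F_j^{-2/3}$ satisfy $s_j\to0$ and $s_j\log|x_j|\to\infty$. By \eqref{eq:low0}, $\|\e^{-Ts_j}u_a\|\geq c$ for large $j$. Then \eqref{eq:ortho} gives $\|\e^{-Ts_j}\|_{\beta/s_j}\to\infty$ for every $\beta>0$. So $\tP=\infty$, by Theorem~\ref{th:classP}.
\end{proof}

The operator $T_\gamma$ of the introduction satisfies \eqref{eq:W}, with $W'(x)\sim(2\log|x|)^\gamma$. It generates a Gibbs semigroup exactly when $\gamma>\frac12$. This property is stable under bounded perturbations exactly when $\gamma\geq\frac32$, and (d) applies when $\gamma<1$. A potential with $W'(x)\sim\log^{3/2}|x|\,(\log\log|x|)^{-1/2}$ satisfies (b) but not (c). Hence (I), (II) and (III) define three different classes of generators.

\section{Eigenvalue asymptotics and the non-selfadjoint harmonic oscillator}\label{sec:osc}
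We return to a general $T$ as in Section~\ref{sec:pseudo}. When the trace norm grows like a power, the estimates of that section determine the power exactly. They also show that it governs the eigenvalues of generic perturbations, whatever the spectrum of $T$ itself may be.

\begin{Th}\label{th:power}
Let $d>0$. Then $\|\e^{-Tt}\|_1=O(t^{-d})$ as $t\to0^+$ if and only if $N_T(R,R)=O(R^{d+2})$ as $R\to\infty$. In that case, the following hold.
\begin{enumerate}[(a)]
\item If $A$ is of class~$\mathcal{P}$, then $\|\e^{-(T+A)t}\|_1=O(t^{-d})$. For some $c>0$, all but finitely many eigenvalues satisfy $\Re\lambda_n(T+A)\geq cn^{1/d}$.
\item Let $\mathcal{V}$ be a norm closed complex linear space of bounded operators, such that
\begin{equation}\label{eq:detect}
   \limsup_{t\to0^+}\ t^d\sup_{V\in\mathcal{V},\,\|V\|\leq1}|\tr(V\e^{-Tt})|>0 .
\end{equation}
For all $V$ in a dense $G_\delta$ subset of $\mathcal{V}$, the operator $T+V$ has infinitely many eigenvalues and
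\[
   \liminf_{n\to\infty}\frac{\Re\lambda_n(T+V)}{n^{1/d}\log n}<\infty .
\]
\end{enumerate}
\end{Th}
\begin{proof}
The bound on the trace norm implies the bound on $N_T$, by Corollary~\ref{co:lower} with $\eps=R$ and $t=(32M^4R)^{-1}$. Conversely, assume the bound on $N_T$. Let $S$ be any generator with compact resolvent, such that $\nu_S(z,1/t)=0$ for $\Re z\leq-L/t$, where $L\geq1$. Then \eqref{eq:trace} gives
\begin{equation}\label{eq:sum}
   \|\e^{-St}\|_1\leq K\e^Lt^2\sum_{k=1}^\infty\e^{1-k}N_S(k/t,1/t).
\end{equation}
For $S=T+B$ with $\|B\|\leq1/t$, by \eqref{eq:nu} we can take $L=2M$, and $N_S(k/t,1/t)\leq N_T(2k/t,2k/t)$. Hence there is $C_1$ such that, for all small $t$,
\begin{equation}\label{eq:uniform}
   \|\e^{-(T+B)t}\|_1\leq C_1t^{-d}\qquad\text{whenever }\|B\|\leq1/t .
\end{equation}
Taking $B=0$ completes the equivalence.

For (a), note that
\[
   \|A(T+R-\ci y)^{-1}\|\leq\int_0^\infty\e^{-Rs}\|A\e^{-Ts}\|\dd s\leq\tfrac12
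\]
for all large $R$ and all $y\in\mathbb{R}$. So $S=T+A$ has compact resolvent, and for $|\Re z|\leq R$ we have $\|Au\|\leq\frac12\|(T-z)u\|+R\|u\|$. This gives $\nu_S(z,R)\leq\nu_T(z,4R)$ for such $z$. Since $S$ is a generator, \eqref{eq:sum} holds with a fixed $L$ for all small $t$. Taking $R=Lk/t$, we get $N_S(k/t,1/t)\leq N_T(4Lk/t,4Lk/t)$. Hence $\|\e^{-St}\|_1=O(t^{-d})$. As in \cite{B}, the eigenvalue bound follows by putting $t=1/\Re\lambda_n$ in $n\e^{-t\Re\lambda_n}\leq\|\e^{-St}\|_1$.

For (b), there are $c_1>0$ and arbitrarily small $t$ for which some $V_t\in\mathcal{V}$ with $\|V_t\|\leq1$ satisfies $|\tr(V_t\e^{-Tt})|>c_1t^{-d}$. By \eqref{eq:uniform} and Vitali's theorem, $\zeta\mapsto\tr\e^{-(T+\zeta V_t/t)t}$ is holomorphic for $|\zeta|<1$. By the Dyson-Phillips expansion, its derivative at zero is $-\tr(V_t\e^{-Tt})$. Cauchy's estimate and Lidskii's theorem then give $B_t\in\mathcal{V}$ with $\|B_t\|\leq1/t$ and
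\[
   Z_t(B_t)\geq c_1t^{-d}.
\]
Each term of this sum is at most $\e^M$. By \eqref{eq:uniform} at time $t/2$, the eigenvalues with real part above $L'/t$ contribute at most $2^dC_1\e^{-L'/2}t^{-d}$. Fix $L'$ so that this is at most $\frac12c_1t^{-d}$. Then $T+B_t$ has at least $2n$ eigenvalues in $\Re z\leq L'/t$, where $n=\lfloor\frac14c_1\e^{-M}t^{-d}\rfloor$.

Let $V_0\in\mathcal{V}$ and take $t$ small, with $\|V_0\|\leq1/t$. Apply Lemma~\ref{le:shrink} with $B_0=V_0$, $B=B_t-V_0$, $r=t^2$ and $\rho=\e$. We obtain $V\in\mathcal{V}$ with $\|V-V_0\|\leq2t$, such that the first $2n$ eigenvalues of $T+V$ have mean real part at most $Ct^{-1}\log(1/t)$. All the real parts are at least $-3M/t$. Hence
\begin{equation}\label{eq:open}
   \Re\lambda_n(T+V)<C_2\,n^{1/d}\log n,
\end{equation}
where $C_2$ depends neither on $t$ nor on $V_0$. So, for each $m$, the set of $V\in\mathcal{V}$ satisfying \eqref{eq:open} for some $n\geq m$ is dense. It is also open, and Baire's theorem completes the proof.
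\end{proof}

Now let
\[
   H_\vartheta=-\e^{-\ci\vartheta}\partial_x^2+\e^{\ci\vartheta}x^2,\qquad0<\vartheta<\frac\pi2,\qquad\omega=\frac\pi2-\vartheta .
\]
Negative $\vartheta$ reduce to this case by complex conjugation. The rotated operator $T=\e^{\ci\omega}H_\vartheta$ is m-accretive. For a potential $V$, let
\[
   \beta_n(V)=\Re\lambda_n\big(\e^{\ci\omega}(H_\vartheta+V)\big).
\]
These are the signed distances from the eigenvalues of $H_\vartheta+V$ to the line $\e^{\ci\vartheta}\mathbb{R}$, in non-decreasing order. Without the potential they grow linearly, as $\beta_n(0)=(2n-1)\sin\vartheta$.

\begin{Co}\label{co:osc}
Let $C_0(\mathbb{R})$ be the space of continuous complex potentials vanishing at infinity. For all $V$ in a dense $G_\delta$ subset of $C_0(\mathbb{R})$,
\[
   \liminf_{n\to\infty}\frac{\beta_n(V)}{n^{1/2}}>0\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\beta_n(V)}{n^{1/2}\log n}<\infty .
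\]
Hence the exponent $\frac12$ in \cite[Corollary~3]{B} cannot be increased.
\end{Co}
\begin{proof}
By \cite[Lemma~5]{B}, $\|\e^{-Tt}\|_1\leq\|\e^{-Tt/2}\|_2^2=O(t^{-2})$. Put $\tau=\e^{\ci\omega}t$. By Mehler's formula \cite[Section~3]{B}, the integral kernel of $\e^{-Tt}$ on the diagonal is
\[
   p_t(x)=\Big(\frac{\e^{\ci\vartheta}}{2\pi\sinh2\tau}\Big)^{1/2}\exp\big(-\e^{\ci\vartheta}x^2\tanh\tau\big).
\]
Since $\e^{\ci\vartheta}\tau=\ci t$, we have $\Re(\e^{\ci\vartheta}\tanh\tau)=\frac13t^3\sin2\vartheta+O(t^5)$. For small $t$, therefore,
\[
   \sup_{V\in C_0(\mathbb{R}),\,|V|\leq1}|\tr(V\e^{-Tt})|=\int_{\mathbb{R}}|p_t(x)|\dd x\geq c\,t^{-1/2}\,t^{-3/2}.
\]
So \eqref{eq:detect} holds with $d=2$ and $\mathcal{V}=C_0(\mathbb{R})$, and Theorem~\ref{th:power} applies.
\end{proof}

\begin{Rm}
The corollary determines the exponent, but not the exact logarithmic correction. At the other edge of the sector, the trace norm is again of exact order $t^{-2}$ by \cite[Lemma~5]{B}. So the same two bounds hold there for generic compact perturbations, by taking $\mathcal{V}=\mathcal{C}_\infty$. We have not decided whether potentials attain the exponent at that edge.
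\end{Rm}

\begin{thebibliography}{99}
\bibitem{ANB} N.~Angelescu, G.~Nenciu and M.~Bundaru. On the perturbation of Gibbs semigroups. \emph{Comm. Math. Phys.} 42 (1975), 29--30.
\bibitem{AS} A.~Arnal and P.~Siegl. Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials. \emph{J. Funct. Anal.} 284 (2023), 109856.
\bibitem{BW} S.~Blunck and L.~Weis. Operator theoretic properties of semigroups in terms of their generators. \emph{Studia Math.} 146 (2001), 35--54.
\bibitem{B} L.~Boulton. Perturbations of Gibbs semigroups and the non-selfadjoint harmonic oscillator. \emph{J. Funct. Anal.} 278(7) (2020). Statements are numbered as in arXiv:1806.06374, version of 2 July 2018.
\bibitem{BD} L.~Boulton and S.~Dimoudis. Norm-ideal perturbations of one-parameter semigroups and applications. arXiv:2202.02768.
\bibitem{CZ} V.~Cachia and V.~A.~Zagrebnov. Trotter product formula for nonself-adjoint Gibbs semigroups. \emph{J. London Math. Soc.} 64 (2001), 436--444.
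\bibitem{D} E.~B.~Davies. \emph{One-Parameter Semigroups}. Academic Press, 1980.
\bibitem{Dy} E.~M.~Dyn'kin. An operator calculus based on the Cauchy-Green formula. \emph{Zap. Nauchn. Sem. LOMI} 30 (1972), 33--39.
\bibitem{EE} D.~E.~Edmunds and W.~D.~Evans. \emph{Spectral Theory and Differential Operators}. Oxford University Press, 1987.
\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
\bibitem{G} L.~Gearhart. Spectral theory for contraction semigroups on Hilbert space. \emph{Trans. Amer. Math. Soc.} 236 (1978), 385--394.
\bibitem{GG} J.~Ginibre and C.~Gruber. Green functions of the anisotropic Heisenberg model. \emph{Comm. Math. Phys.} 11 (1969), 198--213.
\bibitem{HaS} M.~Hager and J.~Sj\"ostrand. Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators. \emph{Math. Ann.} 342 (2008), 177--243.
\bibitem{HeS} B.~Helffer and J.~Sj\"ostrand. From resolvent bounds to semigroup bounds. arXiv:1001.4171.
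\bibitem{HP} E.~Hille and R.~S.~Phillips. \emph{Functional Analysis and Semi-Groups}. American Mathematical Society, 1957.
\bibitem{I} P.~S.~Iley. Perturbations of differentiable semigroups. \emph{J. Evol. Equ.} 7 (2007), 765--781.
\bibitem{MN} D.~Mugnolo and R.~Nittka. Convergence of operator semigroups associated with generalised elliptic forms. \emph{J. Evol. Equ.} 12 (2012), 593--619. arXiv:1107.1366.
\bibitem{P} J.~Pr\"uss. On the spectrum of $C_0$-semigroups. \emph{Trans. Amer. Math. Soc.} 284 (1984), 847--857.
\bibitem{R} M.~Renardy. On the stability of differentiability of semigroups. \emph{Semigroup Forum} 51 (1995), 343--346.
\bibitem{S} B.~Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.
\bibitem{TE} L.~N.~Trefethen and M.~Embree. \emph{Spectra and Pseudospectra}. Princeton University Press, 2005.
\bibitem{U} D.~A.~Uhlenbrock. Perturbation of statistical semigroups in quantum statistical mechanics. \emph{J. Math. Phys.} 12 (1971), 2503--2512.
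\bibitem{V} E.~Vesentini. On the subharmonicity of the spectral radius. \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 427--429.
\bibitem{Z} V.~A.~Zagrebnov. Perturbations of Gibbs semigroups. \emph{Comm. Math. Phys.} 120 (1989), 653--664.
\bibitem{Zbook} V.~A.~Zagrebnov. \emph{Gibbs Semigroups}. Birkh\"auser, 2019.
\end{thebibliography}

\end{document}
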